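\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The characterization of funnel sections]{The characterization of funnel sections in dimension at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A funnel section is the set of points reached at a given time by the solutions of a continuous ordinary differential equation in $\R^m$ with a given initial condition. We prove that, for $m\geq6$, the funnel sections are exactly the subsets of $\R^m$ that are continuous images of $R_\delta$-sets. This solves Pugh's funnel problem in these dimensions.

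The bound on the dimension is sharp: we give examples showing that the characterization fails for $m=3$, $4$ and $5$.

We then apply these results to a question of Pugh and Wu. Being a funnel section is a topological property for $m\geq6$, whereas in $\R^3$ and in $\R^5$ it depends on the embedding.
\end{abstract}

\maketitle

\section{Introduction}

The Cauchy problem $\dot y=f(t,y)$, $y(0)=x$, in $\R^m$ has a solution as soon as $f$ is continuous, but it may have many. Their graphs fill a set called the funnel of $x$, and the slice of this set at a fixed time is a funnel section. These sections are the values of the multivalued dynamical system generated by the equation, so they record the ways in which uniqueness can fail. Kneser \cite{Kneser} proved in 1923 that they are compact and connected. Later, Aronszajn \cite{Aronszajn} proved that the set of all solutions is an $R_\delta$-set, that is, a decreasing intersection of compact contractible spaces. Hence every funnel section is a continuous image of an $R_\delta$-set. We call this condition (R).

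The converse problem, to decide which continua are funnel sections, was taken up by Pugh \cite{Pugh64,Pugh75}. He showed that a spiral together with its limit circle is not a funnel section. He also realized large classes of sets, among them the connected polyhedra and the compact sets whose complement is diffeomorphic to that of a point. Rogers \cite{Rogers} studied funnel sections by means of shape theory. Pugh and Wu \cite{PughWu} realized many wild Jordan curves, and they asked whether being a funnel section is a topological property or depends on the embedding in $\R^m$.

A related construction is that of isolating blocks for multivalued semiflows by Moreira and Valero \cite{MV}. When solutions do not depend continuously on the data, they enlarge the problem to a Lipschitz differential inclusion. There they find a neighborhood whose boundary is crossed in the same way by all solutions, and they restrict it to the original problem. In the proof of Aronszajn's theorem, a similar enlargement surrounds the solutions through any point by contractible sets, and all our obstructions come from applying that theorem at every point of the funnel. Conversely, we prescribe a nested sequence of tubes with no exit, and we build an equation from them.

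In this paper we prove that, for $m\geq6$, a set $K\subset\R^m$ is a funnel section if and only if it satisfies (R). For one-dimensional $K$ the same holds when $m\geq4$ (Theorem \ref{th:main}). The main step is topological: every $R_\delta$-set is a continuous image of an $R_\delta$-set of dimension at most two. Both bounds on $m$ are sharp (Theorem \ref{th:examples}). Finally, the answer to the question of Pugh and Wu depends on the dimension. The property is topological for $m\geq6$ (Corollary \ref{cor:top}), but $\R^3$ and $\R^5$ contain homeomorphic continua of which only one is a funnel section (Theorem \ref{th:embedding}). The plane is not considered here.

Several tools are borrowed. Lemma \ref{lem:balls} is a form of Pugh's theorem quoted above, and limits of diffeotopies of bounded speed are used in \cite{PughWu}. The passage to skeleta is familiar from dimension theory \cite{Walsh}, and killing cohomology by fibrations goes back to \cite{CartanSerre}. Our obstructions combine spirals like Pugh's with the intersection numbers of van Kampen \cite{vanKampen}.

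\section{Basic definitions}

All maps are continuous and all polyhedra are compact. A \emph{field} is a compactly supported map $f:[0,1]\times\R^m\to\R^m$. We denote by $\mathcal{R}(s,x)\subset C([s,1],\R^m)$ the set of solutions of $\dot y=f(t,y)$ with $y(s)=x$, and we put
\[
G(s,x)=\{y(1):y\in\mathcal{R}(s,x)\}.
\]
Solutions exist up to time $1$, they can be restricted and concatenated, and the graph of $G$ is closed by the Arzel\`a--Ascoli theorem. These are the nonautonomous versions of (K1)--(K4) in \cite{MV}.

\begin{definition}
A set $K\subset\R^m$ is a \emph{funnel section} if $K=G(0,x)$ for some field $f$ and some $x\in\R^m$.
\end{definition}

The choice of the time interval is irrelevant. So is the compactness of the support, as long as the solutions considered stay in a compact set, since we can cut off $f$ away from them.

\begin{remark}\label{rem:concat}
A change of time makes a field vanish near $t=0$ and $t=1$ without changing $G(0,\cdot)$. So finitely many fields can be run one after another.

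Let now $w_0,w_1,\dots$ be smooth fields, supported in a common compact set, with $\sup|w_n|=O(4^{-n})$. If $w_n$ is run on an interval of length $2^{-n-1}$, its norm becomes $O(2^{-n})$. Placing these intervals in increasing or in decreasing order, we obtain a field. It is smooth except at the time where the intervals accumulate, and it vanishes at that time.
\end{remark}

\begin{definition}
An \emph{$R_\delta$-set} is the intersection of a decreasing sequence of nonempty compact contractible metric spaces. A space satisfies \emph{condition (R)} if it is a continuous image of an $R_\delta$-set.
\end{definition}

A nonempty compact metric space is an $R_\delta$-set if and only if every map from it to a polyhedron is null-homotopic \cite{Hyman,MS}. In particular, it is then connected.

The next result is due to Aronszajn. We include the proof by enlargement.

\begin{proposition}\label{prop:aron}
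Each $\mathcal{R}(s,x)$ is an $R_\delta$-set. Hence every funnel section satisfies (R).
\end{proposition}

\begin{proof}
Choose Lipschitz fields $f_n$ with $|f-f_n|\leq4^{-n}$. Let $\mathcal{R}_n$ be the set of absolutely continuous solutions of the inclusion
\[
|\dot y-f_n(t,y)|\leq2\cdot4^{-n},\qquad y(s)=x.
\]
These sets are compact and decreasing, and their intersection is $\mathcal{R}(s,x)$. Given $y\in\mathcal{R}_n$ and $\tau\in[s,1]$, follow $y$ up to time $\tau$ and the flow of $f_n$ afterwards. The resulting curve belongs to $\mathcal{R}_n$ and depends continuously on $(\tau,y)$. For $\tau=s$ it does not depend on $y$. Thus $\mathcal{R}_n$ is contractible.
\end{proof}

We use the following standard facts \cite{Engelking,MS,Nadler}.

\begin{itemize}
\item[(T1)] A continuum of dimension at most $d\leq\infty$ is an inverse limit of connected polyhedra of dimension at most $d$, with surjective bonding maps. An inverse limit of continua of dimension at most $d$ is a continuum of dimension at most $d$.
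\item[(T2)] Let $X=\varprojlim X_n$, with $X_n$ compact, and let $Q$ be a polyhedron. Every map $X\to Q$ is homotopic to one that factors through some $X_n$. Two maps $X_n\to Q$ that become homotopic on $X$ become homotopic on some $X_k$.
\item[(T3)] If a real function on a continuum takes the values $a<b$, then it maps some subcontinuum exactly onto $[a,b]$.
\end{itemize}

We write $H^*$ for \v{C}ech (Alexander--Spanier) cohomology \cite{Spanier}, with rational coefficients unless $\Z$ is indicated. On compact pairs it is continuous and satisfies strong excision, and with rational coefficients it satisfies the K\"unneth formula. The reduced cohomology of an $R_\delta$-set vanishes. A map from a compact space to $S^1$ defines the zero class in $H^1$ if and only if it has a continuous argument.

\section{Existence of the funnel in the high-dimensional case}

The set of solutions of an equation may have infinite dimension. We first replace an arbitrary $R_\delta$-set by a two-dimensional one, and then we move the latter through $\R^m$ by general position.

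\begin{definition}
A continuum $X$ is \emph{approximately $1$-connected} if every map from $X$ to a connected polyhedron lifts to the universal cover.
\end{definition}

Clearly, $R_\delta$-sets and compact simply connected absolute neighborhood retracts have this property. By (T2) and homotopy lifting, it passes to inverse limits.

\begin{lemma}\label{lem:simply}
Let $X$ be approximately $1$-connected. Then $X$ is an inverse limit of simply connected polyhedra. If, moreover, $\dim X\leq2$ and $H^2(X;\Z)=0$, then $X$ is an $R_\delta$-set.
\end{lemma}

\begin{proof}
Write $X=\varprojlim Q_j$ as in (T1). The projection $X\to Q_j$ lifts to the universal cover of $Q_j$, and the lift takes values in a compact subpolyhedron. By (T2), some bonding map $Q_k\to Q_j$ factors through this cover up to homotopy. Passing to a subsequence, we may assume that all bonding maps are trivial on $\pi_1$.

Attach finitely many $2$-cells to $Q_j$ to get a simply connected polyhedron $Q_j^+$. The bonding maps extend to maps $Q_{j+1}^+\to Q_j\subset Q_j^+$, and $X=\varprojlim Q_j^+$.

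For the second statement, take the $Q_j$ of dimension at most $2$. By the first statement and (T2), it is enough to show that a map from $X$ to a simply connected polyhedron $Q$ is null-homotopic. We may assume that it factors through some $Q_j$. By the Hopf--Whitney theorem, maps $Q_j\to Q$ are classified by
\[
H^2(Q_j;\pi_2Q)=H^2(Q_j;\Z)\otimes\pi_2Q,
\]
naturally in $Q_j$. Since $H^2(Q_j;\Z)$ is finitely generated and $H^2(X;\Z)=0$, some bonding map $Q_k\to Q_j$ annihilates this group. The claim follows.
\end{proof}

\begin{lemma}\label{lem:skeleton}
Every approximately $1$-connected continuum $X$ is the image of an approximately $1$-connected continuum of dimension at most $2$.
\end{lemma}

\begin{proof}
Write $X=\varprojlim(Q_j,p_j)$ with $Q_j$ simply connected, and let $p_{ij}:Q_j\to Q_i$, $i\leq j$, be the composite maps. Triangulate the $Q_j$ successively so that:
\begin{itemize}
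\item each $p_{ij}$ takes the simplices of $Q_j$ to sets of diameter at most $2^{-j}$;
\item $p_j:Q_{j+1}\to Q_j$ has a simplicial approximation $q_j$.
\end{itemize}
The $2$-skeleta are simply connected, so $Y=\varprojlim(Q_j^{(2)},q_j)$ is approximately $1$-connected, and $\dim Y\leq2$.

The points $p_j(y)$ and $q_j(y)$ lie in a common simplex. Hence
\begin{equation}\label{eq:skel}
\dist\bigl(p_{ij}q_j(y),p_{i,j+1}(y)\bigr)\leq2^{-j},\qquad y\in Q_{j+1},\ i\leq j.
\end{equation}
Thus the limits $x_i=\lim_jp_{ij}(y_j)$ exist uniformly in $(y_j)\in Y$, and they define a map $Y\to X$.

To see that it is onto, let $(x_i)\in X$. Take a vertex $y_k^k$ of a simplex containing $x_k$, and put $y_j^k=q_j(y_{j+1}^k)$ for $j<k$. By \eqref{eq:skel}, $\dist(p_{ij}(y_j^k),x_i)\leq2^{1-j}$ for $i\leq j\leq k$. Letting $k\to\infty$ along a diagonal subsequence, we obtain a point of $Y$ that is mapped to $(x_i)$.
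\end{proof}

\begin{lemma}\label{lem:kill}
Let $X$ be approximately $1$-connected and $a\in H^2(X;\Z)$. Then there are an approximately $1$-connected continuum $X'$ and a surjection $\pi:X'\to X$ with $\pi^*a=0$.
\end{lemma}

\begin{proof}
We may assume that $a\neq0$. Write $X=\varprojlim(Q_j,p_j)$ with $Q_j$ simply connected. After dropping the first terms, $a$ is represented by nonzero classes
\[
a_j\in H^2(Q_j;\Z)=\operatorname{Hom}(H_2(Q_j;\Z),\Z),\qquad p_j^*a_j=a_{j+1}.
\]
Write $a_j=N_jb_j$, where $N_j\geq1$ and the homomorphism $b_j$ is onto. From $N_jp_j^*b_j=N_{j+1}b_{j+1}$ we get $p_j^*b_j=k_jb_{j+1}$ for an integer $k_j\geq1$.

Let $\Lambda_j$ be a Hermitian line bundle on $Q_j$ with first Chern class $b_j$, and let $S_j$ be its unit circle bundle. The boundary map $\pi_2(Q_j)=H_2(Q_j;\Z)\to\pi_1(S^1)$ is $\pm b_j$, which is onto. Hence $S_j$ is simply connected. Also, $b_j$ pulls back to zero on $S_j$.

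Since $p_j^*\Lambda_j\cong\Lambda_{j+1}^{\otimes k_j}$, the $k_j$-th tensor power defines a map $S_{j+1}\to S_j$ that covers $p_j$. The continuum $X'=\varprojlim S_j$ is approximately $1$-connected. The fibers of $X'\to X$ are inverse limits of circles, so they are nonempty. Finally, $a$ pulls back to zero on $X'$.
\end{proof}

\begin{proposition}\label{prop:resolution}
Every approximately $1$-connected continuum $X$ is the image of an $R_\delta$-set of dimension at most $2$.
\end{proposition}

\begin{proof}
We construct surjections $X\leftarrow X_0\leftarrow X_1\leftarrow\cdots$, where each $X_n$ is approximately $1$-connected and has dimension at most $2$. Lemma \ref{lem:skeleton} gives $X_0$. Given $X_n$ and a class in $H^2(X_n;\Z)$, Lemma \ref{lem:kill} followed by Lemma \ref{lem:skeleton} gives $X_{n+1}$, on which this class vanishes.

The groups $H^2(X_n;\Z)$ are countable. By a diagonal enumeration, we can therefore arrange that every class of every $X_n$ vanishes at some later stage. Then $Y=\varprojlim X_n$ maps onto $X$ and is approximately $1$-connected, $\dim Y\leq2$ and $H^2(Y;\Z)=0$. By Lemma \ref{lem:simply}, $Y$ is an $R_\delta$-set.
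\end{proof}

We now turn to the construction of fields. A \emph{smooth ball} is the image of the closed unit ball $\B\subset\R^m$ under a smooth embedding into $\R^m$. In the next proof, each of the given balls is the last slice of a tube that no solution can leave. In this respect the tubes resemble blocks with no exit.

\begin{lemma}\label{lem:balls}
If $C_n\subset\R^m$ are smooth balls with $C_{n+1}\subset\inte C_n$, then $\bigcap_nC_n$ is a funnel section.
\end{lemma}

\begin{proof}
After adding a large round ball and rescaling, we may assume that $C_0=\B$. We define diffeomorphisms $k_n:\B\to C_n$, starting with $k_0=\mathrm{id}$. By the disc theorem \cite[Chapter 8]{Hirsch}, there is a smooth field supported in $\inte\B$ whose time-one map $\psi_n$ takes $\frac12\B$ onto $k_n^{-1}(C_{n+1})$. Let $M_n$ be the supremum norm of this field, and put $k_{n+1}(x)=k_n\psi_n(x/2)$.

Choose $\lambda_n>0$ with $\lambda_0=1$, $\lambda_{n+1}\leq\lambda_n/2$ and $\lambda_n(1+M_n)=O(4^{-n})$. The field $w_n$ has two parts, both supported in $\lambda_n\B$. The first dilates $\lambda_{n+1}\B$ onto $\frac12\lambda_n\B$, with the radius growing linearly in time; this can be done with speed at most $\lambda_n$. The second is the field of $\psi_n$ scaled by $\lambda_n$. Thus $\sup|w_n|=O(4^{-n})$, and the time-one map $\chi_n$ of $w_n$ satisfies
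\[
\chi_n(x)=\lambda_n\psi_n\bigl(x/(2\lambda_{n+1})\bigr),\qquad |x|\leq\lambda_{n+1}.
\]
By induction, $\chi_0\cdots\chi_{n-1}(x)=k_n(x/\lambda_n)$ for $|x|\leq\lambda_n$.

Run $w_n$ on $[2^{-n-1},2^{-n}]$, as in Remark \ref{rem:concat}. Each value $y(1)$ determines a unique solution $y$ on $(0,1]$, and $y(1)\in C_n$ if and only if $|y(2^{-n})|\leq\lambda_n$. If this holds for all $n$, then $y(t)\to0$ as $t\to0$. If it fails for some $n$, then $y$ is a nonzero constant on $(0,2^{-n}]$, because during this time the field vanishes outside $\lambda_n\B$. Therefore $G(0,0)=\bigcap_nC_n$.
\end{proof}

\begin{lemma}\label{lem:general}
Let $E$ be a polyhedron of dimension at most $d$, with $m\geq2d+2$. Let $V\subset\R^m$ be open, let $H:[0,1]\times E\to V$ be a homotopy and let $\varepsilon>0$. Then there are a map $j:E\to V$ and a smooth field $w$ supported in $V$, with time-one map $\phi$, such that
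\[
|j-H_0|<\varepsilon,\qquad|\phi j-H_1|<\varepsilon.
\]
If $H$ is $\lambda$-Lipschitz in $t$, we can take $|w|\leq\lambda$.
\end{lemma}

\begin{proof}
Take a fine triangulation of $E$, with $N$ vertices. Their images under $H_t$ define a path in $(\R^m)^N$, which we mollify. Consider the configurations in which some set of at most $2d+2$ points is affinely dependent. They form a finite union of submanifolds of codimension at least $m-2d\geq2$, so almost every translate of the path avoids them.

Taking a small such translate and extending linearly over the simplices, we obtain maps $J_t:E\to V$, smooth in $t$, with $|J_t-H_t|<\varepsilon/2$. In the Lipschitz case, $|\partial_tJ_t|\leq\lambda$.

The vertices of any two simplices have affinely independent images. Hence $|J_t(x)-J_t(x')|$ is bounded below by a positive multiple of the distance between the barycentric coordinates of $x$ and $x'$, uniformly in $t$. It follows that
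\[
(t,J_t(x))\mapsto\partial_tJ_t(x)
\]
is a well-defined Lipschitz map. Extend it to a Lipschitz map on $\R\times\R^m$, project its values onto the ball of radius $\sup|\partial_tJ|$, and cut it off inside $V$. The flow of the resulting field takes $J_0$ to $J_1$. A sufficiently close mollification $w$, together with $j=J_0$, has the required properties.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $Y$ be an $R_\delta$-set with $m\geq2\dim Y+2$, and let $g:Y\to\R^m$ be a map. Then $K=g(Y)$ is a funnel section.
\end{proposition}

\begin{proof}
Write $Y=\varprojlim(E_n,p_n)$ as in (T1), with surjective projections $\pi_n$. By (T2) and the Stone--Weierstrass theorem, after passing to a subsequence we may assume that each $p_n:E_{n+1}\to E_n$ is null-homotopic, and that there are maps $g_n:E_n\to\R^m$ with $|g_n\pi_n-g|\leq4^{-n}$. Then $|g_np_n-g_{n+1}|\leq2\cdot4^{-n}$. Fix a bounded convex open set $V$ containing all points at distance at most $3$ from $K$.

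We construct smooth balls $B_n$ and maps $j_n:E_n\to\inte B_n$ with $|j_n-g_n|\leq4^{-n}$. Take $j_0=g_0$, and let $B_0$ be a large round ball. Given $B_n$ and $j_n$, put
\[
V_n=\{x\in\inte B_n:\dist(x,K)<3\cdot4^{-n}\}\supset j_n(E_n).
\]
The map $j_np_n$ is homotopic in $V_n$ to a constant $c$. Apply Lemma \ref{lem:general} to a homotopy in $V_n$ from $c$ to $j_np_n$, and transport a small round ball centered at $c$ by the flow. We obtain a smooth ball $B_n'\subset V_n$ and a map $j':E_{n+1}\to\inte B_n'$ with $|j'-j_np_n|\leq4^{-n}$. Hence $|j'-g_{n+1}|\leq4^{1-n}$.

Next, apply Lemma \ref{lem:general} in $V$ to the linear homotopy from $j'$ to $g_{n+1}$, with $\varepsilon$ small. We obtain a smooth field $w_n$ with $|w_n|\leq4^{1-n}$ and time-one map $\phi_n$, and a map $j'':E_{n+1}\to\inte B_n'$ with $|\phi_nj''-g_{n+1}|\leq4^{-n-1}$. Put
\[
B_{n+1}=\phi_n(B_n'),\qquad j_{n+1}=\phi_nj''.
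\]
The ball $B_{n+1}$ lies within $7\cdot4^{-n}$ of $K$, and it contains $j_{n+1}(E_{n+1})$. Thus $B_n\to K$ in the Hausdorff metric.

The diffeomorphisms $h_n=\phi_{n-1}\cdots\phi_0$ converge uniformly to a map $h$. The smooth balls $C_n=h_n^{-1}(B_n)$ satisfy $C_{n+1}=h_n^{-1}(B_n')\subset\inte C_n$. So $C=\bigcap_nC_n$ is a funnel section by Lemma \ref{lem:balls}. After the field that produces $C$, run $w_0,w_1,\dots$ as in Remark \ref{rem:concat}. In this second part the solution starting at $x$ is unique and ends at $h(x)$. The final section is therefore
\[
h(C)=\lim_nh(C_n)=\lim_nh_n(C_n)=K. \qedhere
\]
\end{proof}

\begin{theorem}\label{th:main}
Let $K\subset\R^m$ be compact. Assume that $m\geq6$, or that $m\geq4$ and $\dim K\leq1$. Then the following statements are equivalent:
\begin{itemize}
\item[i)] $K$ is a funnel section;
\item[ii)] $K$ satisfies (R);
\item[iii)] $K$ is a continuous image of an approximately $1$-connected continuum.
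\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{prop:aron} shows that i) implies ii), and ii) clearly implies iii). For $m\geq6$, iii) implies i) by Propositions \ref{prop:resolution} and \ref{prop:realize}.

Let $\dim K\leq1$, and let $X\to K$ be a surjection as in iii). Factor it as $X\to Y\to K$, where the first map is onto with connected fibers and the second has zero-dimensional fibers \cite{Nadler}. Then $\dim Y\leq1$ by Hurewicz's theorem \cite{HW}. Given a map from $Y$ to a connected polyhedron, a lift of its composition with $X\to Y$ is constant on the fibers, so it descends to $Y$. Thus $Y$ is approximately $1$-connected, and it is an $R_\delta$-set by Lemma \ref{lem:simply}. Now Proposition \ref{prop:realize} applies for $m\geq4$.
\end{proof}

\section{Examples for condition (R)}\label{sec:examples}

We now show that (R) is not sufficient for $m=3,4,5$. In each example, two sheets of a continuum cross at one point. A field that produced this continuum would undo the crossing when run backwards, and cohomology shows that this is impossible.

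\subsection{Undoing a crossing}

Let $d\in\{1,2\}$. Let $X$ be a continuum with two disjoint subsets $P$ and $P'$, each the image of an injective map defined on $\R^d$. We denote by $D_n\subset P$ and $D_n'\subset P'$ the images of the closed ball of radius $n$, and by $o$ and $o'$ the images of the origin. We assume:

\begin{itemize}
\item[(E)] If $Z$ is an $R_\delta$-set and the image of $\eta:Z\to X$ meets $P\cup P'$, then either $\eta$ is onto or its image is contained in some $D_n$ or $D_n'$.
\end{itemize}

\begin{proposition}\label{prop:undo}
Assume (E). Let $g:X\to\R^m$ be injective except that $g(o)=g(o')$, and suppose that $K=g(X)$ is a funnel section. Then there are an $R_\delta$-set $Z$, surjections $\eta,\eta':Z\to X$, an integer $L\geq2$ and a homotopy
\[
F_t:\eta^{-1}(P)\times\eta'^{-1}(P')\to\R^m,\qquad0\leq t\leq1,
\]
with the following properties:
\begin{itemize}
\item[i)] $F_0$ has no zeros;
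\item[ii)] $F_1(z,z')=g(\eta(z))-g(\eta'(z'))$;
\item[iii)] if $F_t(z,z')=0$, then $\eta(z)\in D_{L-1}$ and $\eta'(z')\in D_{L-1}'$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $W_n=g(D_n\cup D_n')$, which is a one-point union of two discs.

\emph{Step 1: a cyclic cover.} Let $\widetilde K$ be $X\times\Z$ with $(o',k)$ identified with $(o,k+1)$, and let $\tilde g:\widetilde K\to K$ be induced by $g$. A function on $X$ equal to $0$ at $o$ and to $1$ at $o'$ induces a map $K\to\R/\Z$, and $\tilde g$ is the pullback of the covering $\R\to\R/\Z$. So every map from an $R_\delta$-set to $K$ lifts to $\widetilde K$. Let $\rho_k:\widetilde K\to X$ be the identity on the $k$-th copy of $X$, and let it send the earlier copies to $o$ and the later ones to $o'$.

Let $e$ be a map from an $R_\delta$-set to $K$, with image $Y$ and lift $\tilde e$. If some $\rho_k\tilde e$ is onto, then $Y$ contains the dense set $K\setminus\{g(o)\}$, so $Y=K$. Suppose instead that no $\rho_k\tilde e$ is onto and that $Y$ meets $g(P\cup P')$. We claim:

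\begin{itemize}
\item[$(*)$] $Y\subset W_n$ for some $n$. If $Y$ meets both $g(P)$ and $g(P')$, then $g(o)\in Y$.
\end{itemize}

Indeed, if $g(o)\notin Y$, then $\tilde e$ takes values in a single copy, and (E) shows that $Y$ lies in some $g(D_n)$ or $g(D_n')$. If $g(o)\in Y$, then the image of every $\rho_k\tilde e$ contains $o$ or $o'$, and we apply (E) to the finitely many copies that $\tilde e$ meets. In particular, by Proposition \ref{prop:aron}, $(*)$ holds for every section $G(t,x)\subsetneq K$ that meets $g(P\cup P')$.

\emph{Step 2: a last starting point.} Take a funnel with section $K$. Its points $(t,x)$ satisfy $G(t,x)\subset K$. Those with $G(t,x)=K$ form a nonempty compact set, because $G$ has closed graph, and none of them has $t=1$. Choose one with maximal $t$ as the new initial condition, and rescale time. Thus we may assume that $Z=\mathcal{R}(0,x_0)$ is mapped onto $K$ by $e(z)=z(1)$, and that
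\begin{equation}\label{eq:proper}
G(t,z(t))\subsetneq K\qquad\text{for all }z\in Z,\ t>0.
\end{equation}

Fix a lift $\tilde e$. By $(*)$, some $\rho_k\tilde e$ is onto. Let $k\leq k'$ be the least and the greatest such indices, and put $\eta=\rho_k\tilde e$ and $\eta'=\rho_{k'}\tilde e$. By (E), for some $n\geq1$ the image of $\rho_{k-1}\tilde e$ lies in $D_n'$ and that of $\rho_{k'+1}\tilde e$ lies in $D_n$. Hence
\begin{equation}\label{eq:range}
\tilde e(Z)\subset(D_n'\times\{k-1\})\cup(X\times\{k,\dots,k'\})\cup(D_n\times\{k'+1\}).
\end{equation}
In the rest of the proof, $z\in\eta^{-1}(P)$ and $z'\in\eta'^{-1}(P')$. Then
\begin{equation}\label{eq:ends}
\begin{aligned}
\tilde e(z)&\in(D_n'\times\{k-1\})\cup(P\times\{k\}),\\
\tilde e(z')&\in(P'\times\{k'\})\cup(D_n\times\{k'+1\}).
\end{aligned}
\end{equation}
In particular, $\eta(z')\in P'$.

\emph{Step 3: separation at an early time.} Since $Z$ is compact, there is $\delta>0$ such that two solutions with the same endpoint and at distance less than $\delta$ have the same image under $\tilde e$. Fix $s\in(0,1)$ with $2s\sup|f|<\delta$. We claim that $z(s)\neq z'(s)$.

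Suppose otherwise. The elements of $Z$ that agree with $z$ on $[0,s]$ form an $R_\delta$-set $Z_z\cong\mathcal{R}(s,z(s))$. It contains $z$, and also the solution $z''$ that follows $z$ up to time $s$ and $z'$ afterwards. By the choice of $s$, $\tilde e(z'')=\tilde e(z')$. So $\eta(Z_z)$ meets both $P$ and $P'$, and (E) gives $\eta(Z_z)=X$. Then $G(s,z(s))=K$, contrary to \eqref{eq:proper}.

\emph{Step 4: contacts at later times.} There is $L>n$ such that every section $G(s,y(s))$, $y\in Z$, that meets $W_n$ is contained in $W_{L-1}$. Otherwise, we find $y_i\in Z$ such that $G(s,y_i(s))$ meets $W_n$ and is not contained in $W_i$. By $(*)$ and connectedness, this section meets $g(\partial D_l\cup\partial D_l')$ for $n\leq l\leq i$. If $y$ is a limit point of $(y_i)$, then $G(s,y(s))$ meets $g(\partial D_l\cup\partial D_l')$ for all $l\geq n$. This contradicts $(*)$ and \eqref{eq:proper}.

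Suppose that $z(t)=z'(t)$ for some $t\in[s,1]$. Then $G(s,z(s))$ contains both $z(1)$ and $z'(1)$. By \eqref{eq:ends}, either one of these points lies in $W_n$, or $z(1)\in g(P)$ and $z'(1)\in g(P')$. In the second case the section contains $g(o)$, by $(*)$. In both cases it meets $W_n$, so it lies in $W_{L-1}$. Using \eqref{eq:ends} again, we get $\eta(z)\in D_{L-1}$ and $\eta'(z')\in D_{L-1}'$.

\emph{Step 5: the homotopy.} Its first part is $z(t)-z'(t)$, for $s\leq t\leq1$. For the second part, let $c_\tau$, $0\leq\tau\leq1$, contract the two end discs in \eqref{eq:range} radially to their centers, fixing the copies of $X$ between them. Take
\[
\tilde gc_\tau\tilde e(z)-\tilde gc_\tau\tilde e(z').
\]
By \eqref{eq:ends}, this can vanish only if $\eta(z)\in D_n$ and $\eta'(z')\in D_n'$, and it ends at $g(\eta(z))-g(\eta'(z'))$. Reparametrizing the two parts to $[0,1]$, we obtain $F$.
\end{proof}

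Let $\sigma$ be a $d$-disc in a compact space $Q$, and write $\mathring\sigma=\sigma\setminus\partial\sigma$. We say that $\eta:Z\to Q$ is \emph{essential over $\sigma$} if
\[
\eta^*:H^d(\sigma,\partial\sigma)\to H^d(\eta^{-1}(\sigma),\eta^{-1}(\partial\sigma))
\]
is nonzero. In that case $\sigma\subset\eta(Z)$, since a punctured disc deformation retracts onto its boundary.

\begin{lemma}\label{lem:essential}
Let $Z$ be an $R_\delta$-set and $\eta:Z\to Q$ a map. Assume that $\mathring\sigma$ is open in $Q$, and put $S=\eta^{-1}(Q\setminus\mathring\sigma)$. If the map $\widetilde H^{d-1}(Q\setminus\mathring\sigma)\to\widetilde H^{d-1}(S)$ induced by $\eta$ on reduced cohomology is nonzero, then $\eta$ is essential over $\sigma$.
\end{lemma}

\begin{proof}
The coboundary $\widetilde H^{d-1}(S)\to H^d(Z,S)$ is injective, because $Z$ is acyclic. So $H^d(Q,Q\setminus\mathring\sigma)\to H^d(Z,S)$ is nonzero. Now apply strong excision.
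\end{proof}

We denote by $\omega$ a generator of $H^m(\R^m,\R^m\setminus\{0\})$.

\subsection{A torus and two planes in dimension four}

This example is modelled on three leaves of the Reeb foliation. Let $\varphi(r)=r^2e^{i/(1-r)}$ for $0\leq r<1$. In $\mathbb{C}^2\times\R$, with coordinates $(u,v,\zeta)$, put
\begin{align*}
T&=\{(u,v,0):|u|=|v|=1\},\\
P&=\{(u,\varphi(|u|),1-|u|):|u|<1\},\\
P'&=\{(\varphi(|v|),v,|v|-1):|v|<1\}.
\end{align*}
We identify the open unit disc with $\R^2$ radially. The sets $P$ and $P'$ are open in $X=T\cup P\cup P'$, and both accumulate on all of $T$. So $X$ is a continuum.

Let $g:X\to\mathbb{C}^2$ be the projection. For $|u|,|v|<1$, the equations $|v|=|u|^2$ and $|u|=|v|^2$ force $u=v=0$. Hence $g$ is injective except that $g(o)=g(o')$.

\begin{proposition}\label{prop:four}
The continuum $g(X)\subset\R^4$ satisfies (R) and is not a funnel section.
\end{proposition}

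\begin{proof}
Let $X_n$ be obtained from $X$ by identifying each point outside $\mathring D_n\cup\mathring D_n'$ with the point $(u/|u|,v/|v|,0)$ of $T$. It is a torus with discs attached along a meridian and a longitude, so it is simply connected. Since $X=\varprojlim X_n$, Proposition \ref{prop:resolution} shows that $X$, and hence $g(X)$, satisfies (R).

Let $Z$ be an $R_\delta$-set. Suppose that the image of $\eta:Z\to X$ meets $P$ and is not contained in any $D_n$. Then $\zeta\circ\eta$ takes all values in some interval $(0,c]$. The function $\vartheta=v/|v|$ extends continuously to $X\setminus\{o'\}$, and $\vartheta=e^{i/\zeta}$ on $P$. By (T3), for each $c'\in(0,c)$ there is a subcontinuum of $Z$ that $\zeta\circ\eta$ maps onto $[c',c]$. On it, any continuous argument of $\vartheta\circ\eta$ oscillates by $1/c'-1/c$, which is unbounded as $c'\to0$.

Thus $\vartheta\circ\eta$ has no continuous argument on the compact set $\eta^{-1}(X\setminus\mathring D_n')$. By Lemma \ref{lem:essential}, $\eta$ is essential over every $D_n'$. In particular, $P'\subset\eta(Z)$. By symmetry, $\eta$ is then essential over every $D_n$, and $\eta(Z)=X$. This proves (E). It also proves that every surjection from an $R_\delta$-set onto $X$ is essential over all the discs $D_n$ and $D_n'$.

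Suppose that $g(X)$ is a funnel section, and apply Proposition \ref{prop:undo}. By iii), the $F_t$ are maps of pairs
\[
\bigl(\eta^{-1}(D_L),\eta^{-1}(\partial D_L)\bigr)\times\bigl(\eta'^{-1}(D_L'),\eta'^{-1}(\partial D_L')\bigr)\to(\R^4,\R^4\setminus\{0\}).
\]
By i), $F_1^*\omega=F_0^*\omega=0$. On the other hand, $F_1$ is the composition of $\eta\times\eta'$ with the map
\[
(u,v)\mapsto\bigl(u-\varphi(|v|),\varphi(|u|)-v\bigr)
\]
on $D_L\times D_L'$. The only zero of this map is the origin, where its derivative is $(u,v)\mapsto(u,-v)$. So it has degree $\pm1$, and $F_1^*\omega$ is the cross product of the two classes given by essentiality. This product is nonzero by the K\"unneth formula, a contradiction.
\end{proof}

\subsection{An inverse limit of discs in dimensions three and five}\label{sub:odd}

Let $d\in\{1,2\}$ and $m=2d+1$. In this dimension a single crossing of two $d$-dimensional sheets can be removed, so we use two interlaced sequences of sheets.

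For $n\geq1$, let $E_n\subset\R^d$ be a closed round ball whose interior contains two disjoint closed balls of radius $n$. We identify these by translations with $D_n=\{|u|\leq n\}$ and with a second copy $D_n'$. Thus $D_l\subset D_n\subset E_n$ and $D_l'\subset D_n'\subset E_n$ for $l\leq n$.

Choose a path $\gamma_n:[n+\frac13,n+\frac23]\to E_n$ that is onto. If $d=2$, we require also that, for each $l\leq n$, one of its subpaths runs $n$ times around $\partial D_l$ and another runs $n$ times around $\partial D_l'$. Choose similarities
\[
\iota_n:D_n\to D_{n+1},\qquad\iota_n':D_n'\to D_{n+1}',
\]
with images in the shells $n+\frac23<|u|<n+1$. By Tietze's theorem, there is a map $r_n:E_{n+1}\to E_n$ such that:
\begin{itemize}
\item[(a)] $r_n$ is the identity on $D_n$ and on $D_n'$;
\item[(b)] $r_n(u)=\gamma_n(|u|)$ on the shells $n+\frac13\leq|u|\leq n+\frac23$ of $D_{n+1}$ and $D_{n+1}'$;
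\item[(c)] $r_n\iota_n=\mathrm{id}$ and $r_n\iota_n'=\mathrm{id}$.
\end{itemize}

Let $X=\varprojlim(E_n,r_n)$, with surjective projections $\pi_n$. By (T1) and (T2), $X$ is an $R_\delta$-set of dimension at most $d$. By (a), the eventually constant sequences embed $P=\bigcup_nD_n$ and $P'=\bigcup_nD_n'$ as disjoint subsets of $X$. Moreover, if $\sigma\subset D_n$ is compact, then the sets $\pi_j^{-1}(\sigma)$, $j\geq n$, decrease to $\sigma\subset X$, and $\pi_j=\pi_n$ on $\pi_j^{-1}(\sigma)$. The same holds for $D_n'$.

\begin{lemma}\label{lem:odd}
The continuum $X$ satisfies (E). Every surjection $\eta:Z\to X$ from an $R_\delta$-set is essential over every round ball $\sigma$ in $P$ or in $P'$.
\end{lemma}

\begin{proof}
By symmetry, we consider only $P$. Let $Y\subset X$ be a continuum that meets $D_{n_0}$ and is not contained in any $D_n$. Given $n\geq n_0$, there is $j>n$ with $\pi_j(Y)\not\subset D_{n+1}$. The connected set $\pi_j(Y)$ then meets every sphere $|u|=t$ of $D_{n+1}$ with $n\leq t\leq n+1$. By (a) and (b), $\pi_n(Y)=E_n$. Hence $Y=X$, which proves (E).

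Let $\sigma\subset\mathring D_n$. For $j\geq n$, put $\eta_j=\pi_j\eta$ and $S=\eta_j^{-1}(E_j\setminus\mathring\sigma)$. We check the hypothesis of Lemma \ref{lem:essential} for $\eta_j$. If $d=1$, it holds because $\eta_j(S)$ meets both components of $E_j\setminus\mathring\sigma$.

If $d=2$, take $N\geq j$ and an interval $I$ on which $\gamma_N$ runs $N$ times around $\partial D_j$. Extend the function $|u|$ from $D_{N+1}$ to $E_{N+1}$ by the constant $N+1$. By (T3), $|\eta_{N+1}|$ maps some subcontinuum of $Z$ onto $I$. On this subcontinuum $\eta_j=\gamma_N(|\eta_{N+1}|)\in\partial D_j$. So it lies in $S$, and any continuous argument of $\eta_j$ about the center of $\sigma$ oscillates on it by at least $2\pi N$. As $N$ is arbitrary, there is no such argument on the compact set $S$.

Thus $\eta_j$ is essential over $\sigma$ for all $j\geq n$. The compact pairs $(\eta_j^{-1}(\sigma),\eta_j^{-1}(\partial\sigma))$ decrease to $(\eta^{-1}(\sigma),\eta^{-1}(\partial\sigma))$, and the nonzero classes correspond under restriction. By continuity of cohomology, $\eta$ is essential over $\sigma$.
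\end{proof}

By (c), the maps $\iota_k$, regarded as maps into $X$, converge to the inclusion uniformly on each $D_L$. Therefore
\[
\mathcal{D}_L=D_L\cup\bigcup_{k\geq L}\iota_k(D_L),\qquad
\partial\mathcal{D}_L=\partial D_L\cup\bigcup_{k\geq L}\iota_k(\partial D_L)
\]
are compact subsets of $P$. Each of these sheets is parametrized by $u=\pi_L(x)\in D_L$. We define $\mathcal{D}_L'$ and $\partial\mathcal{D}_L'$ in the same way.

Write $\R^m=\R^d\times\R^d\times\R$. For $u\in D_1$ and $u'\in D_1'$, put
\begin{equation}\label{eq:heights}
\begin{aligned}
g(u)&=(u,0,0),&\qquad g(\iota_k(u))&=(u,0,4^{-k}),\\
g(u')&=(0,u',0),&g(\iota_l'(u'))&=(0,u',2\cdot4^{-l}).
\end{aligned}
\end{equation}
This map on $\mathcal{D}_1\cup\mathcal{D}_1'$ is continuous, and it is injective except that $g(o)=g(o')$. Its image lies in countably many affine $d$-planes.

We extend it to $X$ without creating other double points. The complement of $\mathcal{D}_1\cup\mathcal{D}_1'$ is an increasing union of compact sets $A_i$ of dimension at most $d$. The embeddings of $A_i$ into $\R^{2d+1}$ that miss a given $d$-plane form a dense $G_\delta$ in $C(A_i,\R^{2d+1})$ \cite[Chapter V]{HW}. Restriction to $A_i$ is a continuous open map on the complete space of all extensions of \eqref{eq:heights}, by Tietze's theorem. So Baire's theorem gives an extension $g:X\to\R^m$ that is injective except that $g(o)=g(o')$.

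\begin{proposition}\label{prop:odd}
The continuum $g(X)\subset\R^{2d+1}$ satisfies (R) and is not a funnel section.
\end{proposition}

\begin{proof}
Condition (R) holds because $X$ is an $R_\delta$-set. Suppose that $g(X)$ is a funnel section, and apply Proposition \ref{prop:undo}. Consider the compact pairs
\[
\mathbf{A}=\bigl(\eta^{-1}(\mathcal{D}_L),\eta^{-1}(\partial\mathcal{D}_L)\bigr),\qquad
\mathbf{A}'=\bigl(\eta'^{-1}(\mathcal{D}_L'),\eta'^{-1}(\partial\mathcal{D}_L')\bigr).
\]
On their product write $u=\pi_L\eta(z)$, $u'=\pi_L\eta'(z')$ and $b=\max\{0,1-|u|-|u'|\}$. We prolong the homotopy by
\[
F_t=F_1+\bigl(0,0,(t-1)b\bigr),\qquad1\leq t\leq2.
\]
Where $b=0$ we have $F_t=F_1\neq0$. Where $b>0$, \eqref{eq:heights} gives
\begin{equation}\label{eq:push}
F_t=\bigl(u,-u',h-h'+(t-1)b\bigr),
\end{equation}
where $h,h'\in[0,\frac12]$ are the heights of the two sheets. So the zeros with $t\geq1$ satisfy $u=u'=0$ and $t=1+h'-h<2$.

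Together with i) and iii), this shows that $F$ is a map of pairs
\[
\mathbf{A}\times\mathbf{A}'\times([0,2],\{0,2\})\to(\R^m,\R^m\setminus\{0\}).
\]
Let $\tau$ generate $H^1([0,2],\{0,2\})$. By the K\"unneth formula, $F^*\omega=\Xi\times\tau$, where $\Xi$ is a \emph{finite} sum
\begin{equation}\label{eq:finite}
\Xi=\sum_{i=1}^N\xi_i\times\xi_i',\qquad\xi_i\in H^*(\mathbf{A}),\ \xi_i'\in H^*(\mathbf{A}').
\end{equation}

For $k,l\geq L$, let $\mathbf{A}_k\subset\mathbf{A}$ and $\mathbf{A}_l'\subset\mathbf{A}'$ be the preimages of the discs $\iota_k(D_L)$ and $\iota_l'(D_L')$, paired with the preimages of their boundaries. By Lemma \ref{lem:odd}, the generators for these discs pull back to nonzero classes $\alpha_k\in H^d(\mathbf{A}_k)$ and $\alpha_l'\in H^d(\mathbf{A}_l')$.

The disc $\iota_k(D_L)$ is disjoint from $D_{L-1}$. So, by iii), $F_t$ has no zeros on $\mathbf{A}_k\times\mathbf{A}_l'$ for $t\leq1$. The restriction of $\Xi$ to this pair is therefore computed on $1\leq t\leq2$. There $F$ factors through the $m$-cell $\iota_k(D_L)\times\iota_l'(D_L')\times[1,2]$, with $h=4^{-k}$ and $h'=2\cdot4^{-l}$. By \eqref{eq:push}, the map on this cell has no zero if $k<l$. If $k\geq l$, it has exactly one zero, near which it is a homeomorphism. Hence
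\[
\Xi|_{\mathbf{A}_k\times\mathbf{A}_l'}=c_{kl}\,\alpha_k\times\alpha_l',\qquad
c_{kl}=\begin{cases}\pm1,&k\geq l,\\0,&k<l.\end{cases}
\]

Choose linear functionals $\mu_k$ on $H^*(\mathbf{A}_k)$ and $\mu_l'$ on $H^*(\mathbf{A}_l')$ with $\mu_k(\alpha_k)=\mu_l'(\alpha_l')=1$. Applying $\mu_k\otimes\mu_l'$ to the restriction of \eqref{eq:finite}, we get
\[
c_{kl}=\sum_{i=1}^N\mu_k(\xi_i|_{\mathbf{A}_k})\,\mu_l'(\xi_i'|_{\mathbf{A}_l'}).
\]
So the infinite matrix $(c_{kl})$ has rank at most $N$. But it is triangular with nonzero diagonal, a contradiction.
\end{proof}

Propositions \ref{prop:four} and \ref{prop:odd} show that neither bound on $m$ in Theorem \ref{th:main} can be lowered by one. More precisely:

\begin{theorem}\label{th:examples}
For $m=3,4,5$ there is a continuum in $\R^m$ that satisfies (R) and is not a funnel section. For $m=3$ it can be taken one-dimensional.
\end{theorem}

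\section{Application}

We now consider the question of Pugh and Wu \cite{PughWu}: does the property of being a funnel section depend only on the topological type of the set?

\subsection{Topological invariance}

In high dimensions the answer follows at once from the characterization.

\begin{corollary}\label{cor:top}
Let $m\geq6$.
\begin{itemize}
\item[i)] If $K\subset\R^m$ is a continuous image of a funnel section in some Euclidean space, then $K$ is a funnel section. In particular, being a funnel section in $\R^m$ is a topological property.
\item[ii)] The union of two funnel sections in $\R^m$ that meet is a funnel section.
\end{itemize}
Moreover, a compact metric space is homeomorphic to a funnel section in some Euclidean space if and only if it has finite dimension and satisfies (R).
\end{corollary}

\begin{proof}
Condition (R) passes to continuous images, which gives i). A one-point union of two approximately $1$-connected continua has the same property, since two lifts can be matched at the common point by a deck transformation. This gives ii). For the last statement, embed the space in $\R^m$ with $m\geq6$ large.
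\end{proof}

In particular, all the continua of Section \ref{sec:examples} become funnel sections when they are placed in $\R^6$.

\subsection{Dependence on the embedding}

Let $X$ be the inverse limit of Subsection \ref{sub:odd}. We embed $g(X)$ in the same space $\R^{2d+1}$ in a second way. The next lemma follows the classical method for embedding inverse limits \cite{AndersonChoquet,Isbell}.

\begin{lemma}\label{lem:embed}
The continuum $X$ is homeomorphic to a funnel section in $\R^{2d}$.
\end{lemma}

\begin{proof}
We construct diffeomorphisms $k_n$ of $\R^d\times\R^d$, with $k_1=\mathrm{id}$, smooth balls $C_n$ and numbers $\varepsilon_n>0$. Write $\kappa_n(u)=k_n(u,0)$ for $u\in E_n$.

Suppose that $k_n$ is given and that, if $n>1$, $\kappa_n(E_n)\subset\inte C_{n-1}$. Consider the pairs $x,x'\in X$ with $|\pi_i(x)-\pi_i(x')|\geq1/n$ for some $i\leq n$. On this compact set, $|\kappa_n\pi_n(x)-\kappa_n\pi_n(x')|$ has a positive minimum $\Delta_n$. Choose $\varepsilon_n<\Delta_n/4$, with $\varepsilon_n\leq\varepsilon_{n-1}/2$ if $n>1$.

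Let $C_n$ be the image under $k_n$ of a solid ellipsoid containing $E_n\times\{0\}$ in its interior. We take it so thin that $C_n$ lies within $\varepsilon_n$ of $\kappa_n(E_n)$ and, if $n>1$, inside $\inte C_{n-1}$. Put
\[
k_{n+1}(u,v)=k_n(\tilde r(u)+v,\delta u),
\]
where $\tilde r:\R^d\to\R^d$ is smooth and $\delta>0$. This is a diffeomorphism. If $\tilde r$ is close to $r_n$ on $E_{n+1}$ and $\delta$ is small, then $\kappa_{n+1}(E_{n+1})\subset\inte C_n$ and $|\kappa_{n+1}-\kappa_nr_n|\leq\varepsilon_n$.

The limit $\kappa=\lim\kappa_n\pi_n$ satisfies $|\kappa-\kappa_n\pi_n|\leq2\varepsilon_n<\Delta_n/2$, so it is injective. The set $\kappa(X)$ lies in every $C_n$, and $C_n$ lies within $3\varepsilon_n$ of $\kappa(X)$. Thus $\kappa(X)=\bigcap_nC_n$, and Lemma \ref{lem:balls} applies.
\end{proof}

\begin{theorem}\label{th:embedding}
For $m=3$ and $m=5$ there are two homeomorphic continua in $\R^m$ such that one is a funnel section and the other is not.
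\end{theorem}

\begin{proof}
Let $m=2d+1$. By Proposition \ref{prop:odd}, $g(X)$ is not a funnel section. It is homeomorphic to $X$ with $o$ and $o'$ identified, so it is enough to realize this quotient.

By Lemma \ref{lem:embed}, a copy of $X$ in $\R^{2d}\times\{0\}$ is a funnel section in $\R^m$. Running afterwards the field $(y,\zeta)\mapsto(0,|y|^2)$, we obtain as a funnel section a copy $X^*$ of $X$ on the paraboloid $\zeta=|y|^2$. By strict convexity, the segment $I$ joining $o$ and $o'$ meets $X^*$ only at its endpoints.

It remains to collapse $I$. Choose affine coordinates $(a,y)\in\R\times\R^{m-1}$ in which $I=[-1,1]\times\{0\}$. Put $c(a)=\max\{-1,\min\{1,a\}\}$ and $\psi(y)=1/(1+|y|)$. For $0\leq t<1$, the equation
\[
\dot a=-\psi(y)\,c\Bigl(\frac{a}{1-t\psi(y)}\Bigr),\qquad\dot y=0,
\]
has a bounded and locally Lipschitz right-hand side. Its solutions are
\[
\chi_t(a,y)=\bigl(a-t\psi(y)c(a),\,y\bigr).
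\]
After the change of time $t=1-(1-\theta)^2$, the right-hand side extends continuously by zero to $\theta=1$. Hence $\chi_1(X^*)$ is a funnel section. The only fiber of $\chi_1$ with more than one point is $I$, so $\chi_1(X^*)$ is the required quotient.
\end{proof}

\section{Conclusions}

For $m\geq6$, the condition that follows from Aronszajn's theorem is the only restriction on the funnel sections of a continuous differential equation in $\R^m$. Up to homeomorphism, this identifies the funnel sections of all Euclidean spaces taken together. The number six is $2d+2$ with $d=2$: two-dimensional $R_\delta$-sets are enough to parametrize every section, and two-dimensional polyhedra can be moved freely from dimension six on.

For $m=3,4,5$, the way in which the sheets of a continuum cross gives further restrictions. We have not obtained a classification in these three dimensions. Theorem \ref{th:embedding} shows that, for $m=3$ and $m=5$, no classification can be expressed by the topological type alone. For $m=4$ we have shown that (R) is not sufficient, but we do not know whether two embeddings of the same continuum in $\R^4$ can behave differently.

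\end{document}
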